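\documentclass[amsmath,amssymb,aps,prl,twocolumn,10pt]{revtex4-1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\nb}{\bar n}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Power-law emergence of coherence in Mott insulator to superfluid ramps at large filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a Mott insulator is ramped into the superfluid regime, its coherence length is observed to grow as a power of the ramp time $\tau$, with an exponent that depends on the final interaction strength. This behaviour has so far been accessible only to experiment, numerics and approximate theories. Here, we derive a law of this kind rigorously for the nearest-neighbour Bose-Hubbard model in the limit of infinite volume and large filling. For exponential ramps in any dimension, the coherence depends on $\tau$ and $(U/J)_{\rm f}$ only through the product $(U/J)_{\rm f}\,\tau^2$, and its onset is independent of dimensionality. In one dimension, for ramps that keep $UJ$ constant, we prove that the exponent passes from $0$ to exactly $1/2$ as this product increases. The correlations then become Gaussian, with $\xi\propto(U/J)_{\rm f}^{1/4}\tau^{1/2}$. The proof controls the nonlinear stage in which phase slips occur and assumes neither thermalisation nor adiabaticity.
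\end{abstract}

\maketitle

A Mott insulator has a definite particle number on each site and no phase coherence between sites \cite{Fisher}. How much coherence does it acquire when tunnelling is turned up in a finite time? For slow ramps, the Kibble-Zurek mechanism suggests a power law $\xi\propto\tau^b$ whose exponent is fixed by the critical point \cite{ZDZ}, with $b=1$ in one dimension (1D) \cite{Cucchietti}. Braun \textit{et al.}\ \cite{Braun} measured $\xi$ after fast and intermediate ramps at unit filling. They found a power law over about one decade, but its exponent stayed well below $1$ in 1D and varied with the final interaction $(U/J)_{\rm f}$. The early growth was nearly the same in 1D, 2D and 3D. They asked whether scaling laws can capture this regime.

Later work has used tensor networks \cite{Gardas,Mazur}, approximate equations of motion \cite{Yanay} and the Gutzwiller ansatz, the last indicating that the measurement takes place after the Kibble-Zurek window has closed \cite{Shimizu}. Coarsening after the transition is expected to modify the exponents quite generally \cite{Samajdar}. Closest to the present work are studies of linear ramps at large filling \cite{Smerzi,Ring,DTZ}, which identified a rescaling that removes the ramp time from the semiclassical equations. The subsequent growth was obtained there from simulations and from harmonic or thermal approximations. Rigorous results, on the other hand, give upper bounds on the spreading of correlations \cite{YinLucas,KVS,Elgart}. We know of no earlier proof that a homogeneous ramp of the interacting model produces a power law in the thermodynamic limit, or of any proven value of its exponent.

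Here, we give such a proof at large filling $\nb$. We first show that the quantum evolution reduces to a classical problem with a single scaling variable, in every dimension. We then determine the long-time behaviour of this nonlinear problem in 1D, for ramps at constant $UJ$.

We consider the Hamiltonian ($\hbar=1$)
\begin{equation}
H=-J(t)\sum_{\langle x,y\rangle}(\hat a_x^\dagger\hat a_y+\text{h.c.})+\frac{U(t)}2\sum_x\hat n_x(\hat n_x-1)
\end{equation}
on a periodic lattice of $L^d$ sites. The initial state is the ideal Mott insulator with exactly $\nb$ bosons on every site. The ramp is exponential,
\begin{equation}
J(t)=J_{\rm i}e^{\kappa t},\qquad U(t)=U_{\rm i}e^{-\lambda\kappa t},\qquad 0\le\lambda\le1 .
\label{ramp}
\end{equation}
It runs from $(U/J)_{\rm i}=A\nb$ to a fixed $(U/J)_{\rm f}$. Since the critical value of $U/J$ is proportional to $\nb$, a large constant $A$ places the start in the Mott phase, and the end lies deep in the superfluid regime. The lattice ramps of Ref.~\cite{Braun} correspond roughly to $\lambda=0.1\,d$, while $\lambda=1$ keeps $UJ$ constant.

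As in the experiment, the ramp time is counted in tunnelling times: $s(t)=\int_0^tJ\,\dd t'$ and $\tau=s(t_{\rm ramp})$. The relevant scaling variable, which we call the clock, is
\begin{equation}
T=2\nb\int_0^{t_{\rm ramp}}U(t)\,s(t)\,\dd t .
\end{equation}
For large $\nb$ it equals (Methods)
\begin{equation}
T\simeq\nb\,(U/J)_{\rm f}\,\tau^2\times
\begin{cases}2/(1-\lambda),&\lambda<1,\\ \ln\nb,&\lambda=1,\end{cases}
\label{clock}
\end{equation}
where $\simeq$ means that the ratio tends to one. We describe the final state by $G(r)=\langle\hat a_0^\dagger\hat a_r\rangle/\nb$ and define the coherence length by
\begin{equation}
\xi^{-2}=2\,[1-G(e_1)] ,
\end{equation}
with $e_1$ a lattice vector. This is the mean of $4\sin^2(k_1/2)$ over the quasimomentum distribution, so $\xi$ is the inverse width of the interference peak.

\medskip\noindent\textbf{Theorem 1.} \textit{Fix $d$, $\lambda$, $A$ and $(U/J)_{\rm f}$. Let $\nb\to\infty$ and $L\to\infty$ at arbitrary relative rates, with $\kappa$ chosen such that the clock converges to $T>0$. Then, for every $r$,}
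\begin{equation}
G(r)\to G(r,T)=\E\cos[\theta_r(T)-\theta_0(T)] .
\end{equation}
\textit{The phases $\theta_x(0)$, $x\in\mathbb Z^d$, are independent and uniform, and they evolve according to}
\begin{equation}
\frac{\dd\theta_x}{\dd T}=\int_0^1F_x\big(\theta(v^{1-\lambda}T)\big)\,\dd v,
\label{classical}
\end{equation}
\textit{where $F_x(\theta)=\sum_{y\sim x}\sin(\theta_y-\theta_x)$. For $\lambda=1$ this is the gradient flow $\dd\theta/\dd T=F(\theta)$. The gradient flow is also the limit for any other continuous ramps $U,J>0$ with a convergent clock and}
\begin{equation}
\tau\to0,\quad\int U\dd t\to0,\quad\max_t\,\nb\,(U/J)\,s^2\to0 .
\label{class}
\end{equation}

The proof is given in Methods and Supplementary Section A. The theorem states an exact data collapse: multiplying $(U/J)_{\rm f}$ by four has the same effect as doubling $\tau$. Let $\xi(T)$ be the limiting coherence length. The exponent measured between the ramp times $\tau$ and $K\tau$, for fixed $K>1$, is
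\begin{equation}
b=\frac{\ln\xi(K^2T)-\ln\xi(T)}{\ln K}.
\label{bdef}
\end{equation}
Changing the final interaction at fixed ramp times therefore moves the fitting window along a single curve. At the start of this curve (Supplementary Section A),
\begin{equation}
\xi(T)^{-2}=2\,[1-T+O(T^3)]
\label{onset}
\end{equation}
for all $d$ and $\lambda$. Thus $b$ is initially proportional to $(U/J)_{\rm f}$, and dimensionality enters no earlier than at third order in $T$. Our main result describes the other end of the curve.

\medskip\noindent\textbf{Theorem 2.} \textit{Let $d=1$, and take $\lambda=1$ or any ramps satisfying Eq.~(\ref{class}). There is a numerical constant $0<\sigma<\infty$, the same for all these ramps, such that as $T\to\infty$}
\begin{gather}
\xi(T)\simeq\sigma^{-1}(8\pi T)^{1/4},\label{law}\\
G(r,T)-e^{-r^2/2\xi(T)^2}\to0 .\label{gauss}
\end{gather}
\textit{The second limit is uniform for bounded $r/\xi(T)$.}\medskip

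In terms of the ramp parameters for $\lambda=1$, this reads
\begin{equation}
\xi\simeq\sigma^{-1}\big[8\pi\,\nb\ln\nb\;(U/J)_{\rm f}\big]^{1/4}\,\tau^{1/2},
\label{final}
\end{equation}
with the limit of Theorem 1 taken first. The asymptotic exponent is $b=1/2$. By Eq.~(\ref{gauss}), the $1/e$ decay length of the correlations has the same exponent. Since $b$ is continuous in $T$, Eqs.~(\ref{onset}) and (\ref{law}) show that it takes every value between $0$ and $1/2$ as $(U/J)_{\rm f}$ is varied at fixed ramp times. Exact tuning to $\lambda=1$ is not needed: the solutions of Eq.~(\ref{classical}) are continuous at $\lambda=1$, so on any given window at large $T$ the exponent is close to $1/2$ for all $\lambda$ near $1$.

The mechanism is as follows. A bond whose phase difference is less than $\pi/2$ in magnitude can never slip. Half of the bonds start outside this range, and we show that they enter it after a time of finite mean (Supplementary Sections B and C). This leaves a frozen phase winding that behaves like a random walk, with variance $\sigma^2$ per site (Section D). The rest of the ramp can only smooth the winding by diffusion, over a distance $T^{1/2}$. The remaining phase gradient is of order $T^{-1/4}$, which sets $\xi$ (Section E). The critical exponents play no role.

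For the classical XY chain, the length $T^{1/4}$ and the Gaussian shape were predicted by Newman, Bray and Moore \cite{NBM} and by Rutenberg and Bray \cite{RB}. Their calculation uses linear phase diffusion with a random initial winding. The same flow describes Kuramoto oscillators on a ring. In that context, Groisman \textit{et al.}\ \cite{Groisman} proved the trapping property used below and gave numerical and analytical evidence that the winding freezes quickly. Theorem 2 proves the coarsening law for the full nonlinear flow, and Theorem 1 shows that it governs a closed quantum system.

These results have definite limits. They do not cover unit filling, so they reproduce the observations of Ref.~\cite{Braun} qualitatively and in a different regime. In particular, they contain a decrease of $b$ at weak final interactions, but not the decrease observed towards the Mott phase. The ramps are fast, $\tau\to0$, and nothing here contradicts Kibble-Zurek scaling for slow ramps. For $\lambda=1$, our error terms vanish only as an inverse power of $\ln\nb$. Finally, for $\lambda<1$ or $d\ge2$ we establish the collapse and the onset, but not the behaviour as $T\to\infty$.

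In conclusion, we have derived a power law for the emergence of coherence in an interacting Bose-Hubbard chain, together with its exponent, the shape of the correlations and the dependence on the final interaction. At large filling, an interaction-dependent exponent and a dimension-independent onset both follow from a single scaling variable.

Two questions stand out. For $\lambda<1$ the phases have inertia, so a bond can slip repeatedly and our counting of phase slips no longer applies. In higher dimensions, vortices can be pinned by the lattice, which may stop the growth altogether. Theorem 1 turns both into well-defined classical problems.

\section*{Methods}

We use $s$ as the time variable and write $g=U/J$. With $s_0=J_{\rm i}/\kappa$, the ramp (\ref{ramp}) is
\begin{equation}
g(s)=g_{\rm f}\Big(\frac{\tau+s_0}{s+s_0}\Big)^{1+\lambda},
\end{equation}
where $\Lambda:=(\tau+s_0)/s_0=(A\nb/g_{\rm f})^{1/(1+\lambda)}$. The running clock is $T(s)=2\nb\int_0^sg(s')s'\dd s'$, and integration gives Eq.~(\ref{clock}). At fixed $T$, the ramp time $\tau$ is of order $\nb^{-1/2}$ for $\lambda<1$ and $(\nb\ln\nb)^{-1/2}$ for $\lambda=1$. The integral $\Theta=\int U\dd t=\int g\,\dd s$ is $O(\tau\Lambda^\lambda)$ for $\lambda>0$ and $O(\tau\ln\Lambda)$ for $\lambda=0$, so it always tends to zero. For $\lambda=1$ we also have $\max\nb gs^2=O(1/\ln\nb)$, so Eq.~(\ref{class}) holds.

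Let $\hat\psi_x=\hat a_x/\sqrt{\nb}$ and $\hat p_x=\hat n_x-\nb$. After dropping a multiple of the conserved particle number, the Heisenberg equations are
\begin{align}
\frac{\dd\hat\psi_x}{\dd s}&=-\frac{ig}2\{\hat p_x,\hat\psi_x\}+i\sum_{y\sim x}\hat\psi_y,\label{eom1}\\
\frac{\dd\hat p_x}{\dd s}&=2\nb\hat F_x,\quad\hat F_x=\frac i2\sum_{y\sim x}(\hat\psi_x^\dagger\hat\psi_y-\hat\psi_y^\dagger\hat\psi_x).\label{eom2}
\end{align}
The substitution $\hat\psi_x\to e^{-i\theta_x}$ turns $\hat F_x$ into $F_x$.

To control the number fluctuations, let $f(p)=(p^2+k^2)^k$ for an integer $k\ge1$, and let $m=\langle f(\hat p_x)\rangle^{1/2k}$. Only hopping changes $m$. We have $|f(p\pm1)-f(p)|\le2e^2k\,f(p)^{1-1/2k}$, and a hopping matrix element is at most $(n_x+n_y+1)/2$. The Cauchy-Schwarz inequality in the Fock basis, H\"older's inequality and translation invariance then give
\begin{align*}
\frac{\dd m^{2k}}{\dd s}&\le Ck\sum_{y\sim x}\big\langle f(\hat p_x)^{1-1/2k}(\hat n_x+\hat n_y+1)\big\rangle\\
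&\le C'k\,m^{2k-1}(\nb+m).
\end{align*}
Since $m(0)=k$, it follows for $s\le1$ that
\begin{equation}
\langle\hat p_x^{2k}\rangle^{1/2k}\le C(\nb s+k),
\label{moments}
\end{equation}
where $C$ depends only on $d$.

By a word we mean a fixed finite product $X$ of operators $\hat\psi_x$, $\hat\psi_x^\dagger$ and $\hat p_x$. The operator $X^\dagger X$ is diagonal in the Fock basis. If $X$ contains $\ell$ factors $\hat p$, Eq.~(\ref{moments}) and H\"older's inequality therefore give
\begin{equation}
\|X\Psi(s)\|\le C_X(\nb s+1)^\ell ,
\label{words}
\end{equation}
where $\Psi(s)$ is the evolved state. No constant here or below depends on $\nb$ or $L$.

\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\section*{Supplementary Information}

\section{A: The large-filling limit}

We take a classical limit of expectation values, in the spirit of Ref.~\cite{Hepp}, using only estimates that are uniform in the volume.

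\subsection*{Limit measures}

Put $P=2\nb\tau$, $\hat\eta_x=\hat p_x/P$ and $\zeta=s/\tau$. Since $T\le P\Theta$, we have $P\to\infty$. Moreover,
\[
[\hat\psi_x,\hat\psi_x^\dagger]=\frac1{\nb},\quad[\hat\eta_x,\hat\psi_x]=-\frac{\hat\psi_x}P,\quad\hat\psi_x^\dagger\hat\psi_x=1+2\tau\hat\eta_x .
\]
Suppose that the expectations of all words in $\hat\psi,\hat\psi^\dagger,\hat\eta$ converge along a subsequence. Their limit is a positive normalised functional on the commutative algebra of polynomials in $e^{\pm i\theta_x}$ and $\eta_x$. By Eq.~(\ref{moments}), the $2k$-th moment of $\eta_x$ is at most $(C\zeta)^{2k}$. By the spectral theorem, the functional is thus a probability measure supported in $|\eta_x|\le C\zeta$. For the initial Fock state, the phases are independent and uniform and $\eta=0$.

We use the following uniqueness property. Suppose a continuous family of such measures obeys, for polynomial test functions, the Liouville equation of a smooth nearest-neighbour vector field with bounded derivatives. Then it is transported by the flow of that field. To see this, pull back a local test function by the flow truncated to a box of radius $R$. The result is a smooth function of finitely many variables and is admissible by $C^1$ approximation. Its expectation changes only through derivatives at the boundary of the box. These are at most $C^R/R!$ by Picard iteration, so the change vanishes as $R\to\infty$.

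In both cases below, every subsequence has a further subsequence that converges to the same limit. This proves convergence of the full sequence.

\subsection*{Ramps with $\lambda<1$}

Let $\mu=1-\lambda$. In the time $\zeta$, Eqs.~(\ref{eom1}) and (\ref{eom2}) become
\[
\frac{\dd\hat\psi_x}{\dd\zeta}=-\frac{i\beta}2\{\hat\eta_x,\hat\psi_x\}+i\tau\sum_{y\sim x}\hat\psi_y,\qquad\frac{\dd\hat\eta_x}{\dd\zeta}=\hat F_x .
\]
Here $\beta=2\nb\tau^2g$ is bounded by $C\zeta^{\mu-2}$ and converges to $\mu T\zeta^{\mu-2}$. By Eq.~(\ref{words}), every word in $\hat\psi,\hat\psi^\dagger,\hat\eta$ obeys
\[
|\dd\langle X\rangle/\dd\zeta|\le C\,(1+\zeta^{\mu-1}+\beta/P),
\]
and $\int_0^1\beta\,\dd\zeta/P=\Theta\to0$. The Arzel\`a-Ascoli theorem yields limit measures $\nu_\zeta$ that are continuous on $[0,1]$. For $\zeta>0$, they obey the Liouville equation of
\[
\frac{\dd\theta}{\dd\zeta}=\mu T\zeta^{\mu-2}\eta,\qquad\frac{\dd\eta}{\dd\zeta}=F(\theta).
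\]
Hence $\nu_1$ is the image of $\nu_{\zeta_0}$ under this flow for every $\zeta_0>0$.

Compare a solution started at $\zeta_0$ with $|\eta|\le C\zeta_0$ to the solution started at $\zeta=0$ with the same phases and $\eta=0$. Gronwall's inequality with the integrable kernel $\zeta^{\mu-1}$ shows that their phases differ by at most $C\zeta_0^\mu(1+|\ln\zeta_0|)$. Letting $\zeta_0\to0$ identifies the phase distribution of $\nu_1$. In the variable $T\zeta^\mu$, the solution started at zero is that of Eq.~(\ref{classical}).

\subsection*{Ramps satisfying Eq.~(\ref{class})}

Let $\epsilon=\max\nb gs^2$. Integrating Eq.~(\ref{eom2}) by parts gives
\[
\hat p_x(s)-2\nb s\hat F_x(s)=\hat p_x(0)-2\nb\int_0^ss'\,\frac{\dd\hat F_x}{\dd s'}\,\dd s' .
\]
The operator $\hat p_x(0)$ annihilates the initial state. By Eqs.~(\ref{eom1}) and (\ref{words}), $\dd\hat F_x/\dd s$ applied to that state has norm at most $C[1+g(\nb s+1)]$. Therefore
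\begin{equation}
\|(\hat p_x-2\nb s\hat F_x)\Psi(s)\|\le C\,[\nb s^2+\epsilon\nb s+T(s)] .
\label{slave}
\end{equation}

Let $X$ be a word in $\hat\psi$ and $\hat\psi^\dagger$ only. Let $\partial_xX$ be $X$ multiplied by $i$ times the number of factors $\hat\psi_x^\dagger$ minus the number of factors $\hat\psi_x$. Commuting $\hat p_x$ to the right in Eq.~(\ref{eom1}) gives
\[
\dd\langle X\rangle/\dd s=g\sum_x\langle(\partial_xX)\hat p_x\rangle+O(g+1).
\]
We insert Eq.~(\ref{slave}) and integrate between two values of the clock:
\begin{align*}
\langle X\rangle\Big|_{T_1}^{T_2}={}&\int_{T_1}^{T_2}\sum_x\langle(\partial_xX)\hat F_x\rangle\,\dd T'\\
&+O\big((\tau+\epsilon+\Theta)(1+T)\big).
\end{align*}
The error vanishes and the integrand is bounded. Limit measures for the phases thus exist and obey the Liouville equation of $\dd\theta/\dd T=F(\theta)$. This completes the proof of Theorem 1.

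\subsection*{Onset and continuity in $\lambda$}

Picard iteration in $\ell^\infty$ shows that Eq.~(\ref{classical}) has a unique solution for $T$ of either sign. It is analytic near $T=0$, uniformly in the initial phases. Shifting one sublattice by $\pi$ preserves the initial distribution and reverses $F$, which is equivalent to $T\to-T$. The shift also reverses $\cos(\theta_{e_1}-\theta_0)$, so $G(e_1,T)$ is odd in $T$. Its derivative at zero is
\[
-\E[\sin(\theta_{e_1}-\theta_0)(F_{e_1}-F_0)]=2\,\E\sin^2(\theta_{e_1}-\theta_0)=1 .
\]
This proves Eq.~(\ref{onset}). Furthermore, $|\dd\theta_x/\dd T|\le2d$ implies that the right-hand side of Eq.~(\ref{classical}) differs from $F_x(\theta(T))$ by at most $C(1-\lambda)T$. Continuity at $\lambda=1$ follows from Gronwall's inequality.

\section{B: Stable and unstable bonds}

From now on $d=1$, we consider the gradient flow, and $t$ denotes its clock variable. Set $\phi_x=\theta_{x+1}-\theta_x$, $j_x=\sin\phi_x$ and $c_x=\cos\phi_x$. Then
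\begin{equation}
\dot\phi_x=\Delta j_x=j_{x+1}-2j_x+j_{x-1}.
\label{flow}
\end{equation}
The $\phi_x(0)$ are independent and uniform on $[-\pi/2,3\pi/2)$, and $\phi_x(t)$ is continued as a real number. All fields below are translation-covariant functions of these initial data, hence stationary and ergodic in $x$. We write $\|f\|^2=\E f_0^2$, $\nabla f_x=f_{x+1}-f_x$ and $a\wedge a'=\min(a,a')$.

The energy $\mathcal E(t)=\E(1-c_0)=\xi^{-2}/2$ satisfies $\dot{\mathcal E}=-\|\nabla j\|^2$. It is therefore non-increasing, and
\begin{equation}
\int_0^\infty\|\nabla j\|^2\dd t\le1 .
\label{diss}
\end{equation}
If two initial conditions agree at all sites with $|y-x|<r$, iterating Eq.~(\ref{flow}) gives
\begin{equation}
|\phi_x(t)-\phi'_x(t)|\le2\pi\sum_{k\ge r}\frac{(4t)^k}{k!}\le2\pi e^{4et-r}.
\label{local}
\end{equation}

We call a bond stable if $c_x\ge0$ and unstable otherwise. Equation (\ref{flow}) implies
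\[
-2-2\sin\phi_x\le\dot\phi_x\le2-2\sin\phi_x .
\]
By comparison, $\phi_x$ can neither cross $\pi/2$ upwards nor $-\pi/2$ downwards, modulo $2\pi$. A stable bond thus stays in its well forever \cite{Groisman}. Let $t_x\in[0,\infty]$ be the time at which bond $x$ becomes stable, and let $\rho(t)=\Prob(t_0>t)$.

The next lemma bounds the probability that bonds remain unstable. Its idea, that expansion along unstable directions makes long survival unlikely, is familiar from hyperbolic dynamics \cite{BowenRuelle}.

\medskip\noindent\textbf{Lemma 1.} \textit{For every $T>0$,}
\begin{equation}
\E\int_0^{t_0\wedge T}(1-2j_0^2)\,\dd t\le\ln6+2\,\E\ln(1+t_0\wedge T).
\label{volume}
\end{equation}

\noindent\textit{Proof.} We first take $N\ge3$ independent initial values and repeat them periodically. Sort the initial data according to the fate of each bond:
\begin{enumerate}
\item[(i)] it is stable at time zero;
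\item[(ii)] it exits through $\pi/2$ before $T$;
\item[(iii)] it exits through $3\pi/2$ before $T$;
\item[(iv)] it is still unstable at $T$.
\end{enumerate}
An exit with $\dot\phi_x=0$ requires $j_{x-1}=j_x=j_{x+1}=\pm1$. This set has codimension three, so almost no trajectory meets it. We also discard the null set where some $c_x$ vanishes at time $0$ or $T$. What remains splits into $4^N$ open classes, on which the exit times are smooth. On each class we define a map $\Phi$ into $\mathbb R^N$. Its component $x$ is $\phi_x(0)$ in case (i), $t_x$ in cases (ii) and (iii), and $\phi_x(T)$ in case (iv).

\textit{A monotone quantity.} Let $\mathcal A(t)=\{x:t_x>t\}$. Consider $\dot\delta=\Delta(\tilde c\,\delta)$, where $\tilde c_x(t)\le0$ on $\mathcal A(t)$ and $\tilde c_x(t)\ge0$ elsewhere. Suppose that $\delta_x(t_x)=0$ whenever $t_x\le t$. Then
\[
S=\sum_{x\in\mathcal A}|\delta_x|-\sum_{x\notin\mathcal A}|\delta_x|
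\]
is continuous up to time $t$. At almost every time, the derivative of its $x$-th term is at least
\[
2|\tilde c_x\delta_x|-|\tilde c_{x+1}\delta_{x+1}|-|\tilde c_{x-1}\delta_{x-1}|,
\]
and these expressions sum to zero. Hence
\begin{equation}
S(t)\ge S(0)=\sum_x|\delta_x(0)| .
\label{cone}
\end{equation}

\textit{Injectivity.} Take two trajectories in one class with the same value of $\Phi$. Their difference $\delta$ satisfies the above conditions, with $\tilde c_x$ the difference quotient of the sine. Since $\delta_x(T)=0$ on $\mathcal A(T)$, we have $S(T)\le0$. Equation (\ref{cone}) gives $\delta(0)=0$, so $\Phi$ is injective on each class.

\textit{Jacobian.} For the linearised flow, $\tilde c=c$, define the matrix $M(t)$ by
\[
[M(t)\delta(0)]_x=\delta_x(t\wedge t_x).
\]
Then $M(0)=1$, and $M(t)$ is invertible by Eq.~(\ref{cone}). Fix $t$ and $y\in\mathcal A(t)$, and let $\delta^y$ be the solution for which $M(t)\delta^y(0)$ is the $y$-th unit vector. At time $t$, its components on $\mathcal A(t)$ vanish except for $\delta^y_y=1$. By Eq.~(\ref{cone}), the absolute values of the other components sum to at most $1$. Consequently
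\[
\dot\delta^y_y(t)\ge2|c_y|-1\ge1-2j_y^2 .
\]
Only the rows of $M$ in $\mathcal A(t)$ change with time, so
\[
\frac{\dd}{\dd t}\ln|\det M|=\operatorname{tr}(\dot MM^{-1})\ge\sum_{y\in\mathcal A(t)}(1-2j_y^2).
\]
The variation of an exit time is $-\delta_x(t_x)/\dot\phi_x(t_x)$, and $|\dot\phi_x|\le4$. Therefore
\[
|\det D\Phi|\ge4^{-N}\exp\sum_x\int_0^{t_x\wedge T}(1-2j_x^2)\,\dd t .
\]

\textit{Change of variables.} We integrate over the image of $\Phi$, giving each exit time the weight $(1+t_x)^{-2}$. The four cases contribute at most $\pi$, $1$, $1$ and $\pi$ per bond. Summing over classes and dividing by $(2\pi)^N$ yields
\[
\E\prod_x\frac{\exp\int_0^{t_x\wedge T}(1-2j_x^2)\dd t}{(1+t_x\wedge T)^2}\le\Big(4+\frac4\pi\Big)^N<6^N .
\]
Jensen's inequality and translation invariance give Eq.~(\ref{volume}) for the periodic system.

As $N\to\infty$, the trajectories converge on $[0,T]$ by Eq.~(\ref{local}). The limit $c_0(t)$ is analytic in $t$ and almost surely has only finitely many zeros there. Thus $t_0\wedge T$ converges as well, and dominated convergence completes the proof. \hfill$\square$

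\section{C: Freezing of the winding}

To use Lemma 1, we must show that $j_0^2$ is small most of the time. We do this first on average and then along individual trajectories.

\subsection*{Decay of the energy}

Write
\[
\phi_x(t)=\pi m_x(t)+(-1)^{m_x(t)}\arcsin j_x(t),
\]
where $m_x=1$ while the bond is unstable and $m_x\in\{0,2\}$ afterwards. Each $m_x$ changes at most once. Define the winding
\[
w_x=\phi_x(0)-\pi m_x(\infty),\qquad|w_x|\le3\pi/2 .
\]
The symmetry $\phi\to-\phi$ gives $\E w_0=0$. Also, $\E(-1)^{m_0(\infty)}=1-2\rho(\infty)$.

The last quantity is positive. Indeed $\rho(0)=1/2$, and an unstable bond exits with positive probability. For example, take $\phi_0(0)\in(\pi/2,\pi/2+1/20)$ and $j_{\pm1}(0)\le0$. Then $j_{\pm1}\le1/2$ for $t\le1/8$, so $\dot\phi_0<-0.9$ until the bond exits.

With $Q_x=\int_0^tj_x\dd t'$ we have $\phi(t)-\phi(0)=\Delta Q$. Summation by parts gives
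\begin{equation}
\int_0^T\E\big[j_0\,(\phi_0(t)-\phi_0(0))\big]\dd t=-\tfrac12\|\nabla Q(T)\|^2\le0 .
\label{virial}
\end{equation}
For $t\to\infty$, the integrand is
\begin{equation}
\E\big[(-1)^{m_0(\infty)}j_0\arcsin j_0\big]-\E[w_0j_0]+o(1).
\label{integrand}
\end{equation}

Let $f$ be a bounded time-independent field and $\chi$ a continuous function. By stationarity,
\[
\E[f_0\chi(j_0)]=\E\Big[\frac1\ell\sum_{x=0}^{\ell-1}f_x\chi(j_x)\Big].
\]
By Eq.~(\ref{diss}), replacing $\chi(j_x)$ by $\chi(j_0)$ does not change the long-time average. By the ergodic theorem, the mean of the $f_x$ tends to $\E f_0$ as $\ell\to\infty$. Both expectations in Eq.~(\ref{integrand}) therefore factorise on long-time average.

Since $\E w_0=0$, $1-2\rho(\infty)>0$ and $j\arcsin j\ge j^2$, Eq.~(\ref{virial}) now gives $\int_0^T\|j\|^2\dd t=o(T)$. Lemma 1 then gives $\int_0^T\rho\,\dd t=o(T)$. Finally, $\mathcal E\le\|j\|^2+2\rho$ and $\mathcal E$ is monotone, so $\mathcal E(t)\to0$.

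\subsection*{Mean lifetime}

\noindent\textbf{Lemma 2.} \textit{We have $\E t_0<\infty$. Moreover, there are stationary random integers $r_x$ with $\E r_0<\infty$ such that $w_x$ is unaffected by any change of the initial data at distances $|y-x|\ge r_x$.}\medskip

\noindent\textit{Proof.} We use a weighted energy, as is common for extended gradient systems \cite{Gallay}. For an integer $R\ge2$, let $\omega_x=e^{-|x|/R}$ and $\bar\omega_x=(\omega_x+\omega_{x+1})/2$, and define
\[
W_R=\sum_x\omega_x(1-c_x),\qquad D_R=\sum_x\bar\omega_x(\nabla j_x)^2 .
\]
Summation by parts, together with $|\nabla\omega|\le\bar\omega/R$ and $j^2\le2(1-c)$, gives
\[
\dot W_R\le-\tfrac12D_R+2W_R/R^2 .
\]
Comparing $j_0$ with $j_x$ and averaging over $0\le x<R$ gives $j_0^2\le C(W_R/R+RD_R)$. Combining the two bounds, we obtain an absolute constant $C_1$ such that, for every $t_*$,
\begin{equation}
\int_{t_*}^{t_*+R^2}j_0^2\,\dd t\le C_1R\,W_R(t_*).
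\label{localenergy}
\end{equation}

Since $\mathcal E\to0$, we can fix $t_*$ such that, for all $R$,
\[
\E W_R(t_*)\le3R\,\mathcal E(t_*)\le R/(32C_1).
\]
By Eq.~(\ref{local}), changing a single value $\phi_y(0)$ changes $W_R(t_*)$ by at most $C\omega_y$. McDiarmid's inequality \cite{McDiarmid} bounds the probability of an upward deviation $a$ by $\exp(-2a^2/\sum_yC^2\omega_y^2)$. Hence $W_R(t_*)>R/(16C_1)$ has probability at most $e^{-cR}$, with $c>0$. There is thus a random integer $R_*\ge2$ with $\E R_*^2<\infty$ such that $W_R(t_*)\le R/(16C_1)$ for all $R\ge R_*$.

Taking $R=\max(\lceil\sqrt t\rceil,R_*)$ in Eq.~(\ref{localenergy}) gives
\begin{equation}
\int_0^tj_0^2\,\dd t'\le t_*+\frac{t+R_*^2}8\qquad\text{for all }t .
\label{pathwise}
\end{equation}
We insert this in Lemma 1 and use the concavity of the logarithm:
\[
\tfrac34\,\E(t_0\wedge T)\le C+2\ln[1+\E(t_0\wedge T)] .
\]
The constant is independent of $T$, so $\E t_0<\infty$.

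Now let $\bar t=\max(4t_0,\,4t_*+R_*^2/2)$, which has finite mean. The bond is stable on $[\bar t/4,\bar t\,]$. By Eq.~(\ref{pathwise}), $j_0^2\le1/2$ at some time in this interval. At that time $\phi_0$ is at least $\pi/4$ away from the edges of its well. Choose $r_0=\lceil4e\bar t\,\rceil+3$. By Eq.~(\ref{local}), changes at distances $\ge r_0$ move $\phi_0$ by at most $2\pi e^{-3}<\pi/4$. The modified bond is then in the same well and stays there, so $w_0$ is unchanged. \hfill$\square$

\section{D: Statistics of the frozen winding}

Let $h_t(x)$ be the heat kernel of $\Delta$ and let $z_x(t)=\sum_yh_t(x-y)w_y$, so that $\dot z=\Delta z$ and $|z|\le3\pi/2$.

\medskip\noindent\textbf{Lemma 3.} \textit{The series $\sigma^2=\sum_x\E[w_0w_x]$ converges absolutely and is positive. As $t\to\infty$,}
\begin{equation}
\|z\|^2\simeq\frac{\sigma^2}{\sqrt{8\pi t}},
\label{z}
\end{equation}
\textit{while $\|\nabla z\|=O(t^{-3/4})$ and $\|\Delta z\|=O(t^{-5/4})$. The ratio $z_0/\|z\|$ converges in distribution to a standard normal variable, and $\sqrt t\,z_0^2$ is uniformly integrable.}\medskip

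\noindent\textit{Proof.} Let $w_x^{(r)}$ be the conditional expectation of $w_x$ given the initial data at $|y-x|<r$. By Lemma 2,
\[
\E|w_0-w_0^{(r)}|\le\alpha_r:=3\pi\,\Prob(r_0>r),\qquad\sum_r\alpha_r<\infty .
\]
Variables with disjoint windows are independent, so $|\E[w_0w_x]|\le C\alpha_{\lfloor|x|/2\rfloor}$. The spectral density of $w$ is therefore continuous and equals $\sigma^2$ at zero momentum. The estimates for $z$, $\nabla z$ and $\Delta z$ follow by Fourier transformation, using $\hat h_t(k)=e^{-2t(1-\cos k)}$.

To show $\sigma>0$, let $\Sigma_N=\sum_{x=1}^Nw_x$, so that $\operatorname{Var}\Sigma_N/N\to\sigma^2$. Divide $\{1,\dots,N\}$ into blocks of length $\ell$. By independence of the initial data,
\[
\operatorname{Var}\Sigma_N\ge\sum_{\rm blocks}\operatorname{Var}\E[\Sigma_N\,|\,\text{block}] .
\]
With probability $(4\pi)^{-\ell}$, all initial values in a given block lie in $[1,3/2]$. These bonds are stable and contribute at least $\ell$ to $\Sigma_N$. By Lemma 2, fixing the block shifts the mean of a $w_x$ at distance $r$ from it by at most $\alpha_r$. On this event we thus have
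\[
\E[\Sigma_N\,|\,\text{block}]\ge\ell-2\sum_r\alpha_r\ge1
\]
for a sufficiently large fixed $\ell$. Since $\E\Sigma_N=0$, it follows that $\sigma^2\ge(4\pi)^{-\ell}/\ell$.

The covariances of $w-w^{(r)}$ are bounded by $C\min(\alpha_r,\alpha_{\lfloor|x|/2\rfloor})$, and the sum of these bounds over $x$ vanishes as $r\to\infty$. Up to an arbitrarily small relative error in mean square, we may therefore replace $w$ by $w^{(r)}$ in $z_0$. The field $w^{(r)}$ is bounded and has a finite range of dependence, and $\max_xh_t(x)^2/\sum_xh_t(x)^2\to0$. The central limit theorem for such sums \cite{Berk} gives asymptotic normality. Convergence in distribution together with convergence of the second moments gives uniform integrability. \hfill$\square$

\section{E: The scaling law}

We now prove Theorem 2. Let $u_x(t)=\phi_x(t)-\pi m_x(\infty)$. Then $\dot u=\Delta\sin u$ and $u(0)=z(0)=w$. We always have $|u_x|\le3\pi/2$, and $|u_x|\le\pi/2$ once $t\ge t_x$.

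\subsection*{Comparison with linear diffusion}

With $\tilde Q=\int_0^t(\sin u-z)\dd t'$ we have $u-z=\Delta\tilde Q$. As in Eq.~(\ref{virial}),
\begin{equation}
\int_0^T\E\big[(u_0-z_0)(\sin u_0-z_0)\big]\dd t\le0 .
\label{compare}
\end{equation}
For $|u|\le\pi/2$ and $|z|\le1$, the difference quotient of the sine has a positive lower bound, and $|\sin z-z|\le|z|^3$. Outside this range all terms are bounded. Hence there are constants $c,C>0$ such that
\[
(u_0-z_0)(\sin u_0-z_0)\ge c\,(u_0-z_0)^2-C\,(z_0^6+\mathbf 1_{t_0>t}).
\]
By Lemma 2, $\rho$ is integrable. By Lemma 3 and the boundedness of $z$, we have $\E z_0^6=o(t^{-1/2})$. Equation (\ref{compare}) thus gives
\begin{equation}
\int_0^T\|u-z\|^2\dd t=o(T^{1/2}).
\label{close}
\end{equation}

\subsection*{Coherence length}

Put $v=2\sin(u/2)$, so that $\|v\|^2=2\mathcal E=\xi^{-2}$. Since $|v-z|\le|u-z|+|z|^3$, Eq.~(\ref{close}) also holds with $v$ in place of $u$. Together with Eq.~(\ref{z}), this yields
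\[
\int_0^T\|v\|^2\dd t\simeq\frac{2\sigma^2\,T^{1/2}}{\sqrt{8\pi}} .
\]
The integrand is monotone, so we may differentiate this relation: compare its values at $T$ and $(1\pm\varepsilon)T$, and then let $\varepsilon\to0$. We obtain $\|v\|^2\simeq\sigma^2/\sqrt{8\pi t}$, which is Eq.~(\ref{law}). Since $|u|\le C|v|$, it also follows that $\|u\|=O(t^{-1/4})$.

\subsection*{Shape of the correlations}

Let $\Gamma(t)=\E[u_0z_0]$. By Eq.~(\ref{close}), $\int_0^T\Gamma\,\dd t\simeq\int_0^T\|z\|^2\dd t$. Moreover,
\[
\dot\Gamma=\E[(\sin u_0+u_0)\Delta z_0]=O(t^{-3/2}).
\]
The same comparison of $T$ with $(1+\varepsilon)T$ therefore gives $\Gamma\simeq\|z\|^2$.

Next, $|u-v|\le Cu^2$. For every $\varepsilon>0$,
\[
\E[u_0^2|z_0|]\le\varepsilon\|u\|^2+C\,\Prob(|z_0|>\varepsilon),
\]
and the probability is $o(t^{-1/2})$ by Lemma 3. Thus $\E[v_0z_0]$, $\|v\|^2$ and $\|z\|^2$ are asymptotically equal, so $\|v-z\|=o(t^{-1/4})$.

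For $0\le r\le Ct^{1/4}$ we conclude that
\begin{align*}
\E\Big|\sum_{x=0}^{r-1}u_x-rz_0\Big|\le{}&Cr\|u\|^2+r\|v-z\|\\
&+r^2\|\nabla z\|\;\to\;0 .
\end{align*}
Since $G(r,t)=\E\cos\sum_{x=0}^{r-1}u_x$, it differs from $\E\cos(rz_0)$ by $o(1)$. The asymptotic normality of $z_0$ and $\|z\|\simeq1/\xi$ give Eq.~(\ref{gauss}). This completes the proof of Theorem 2.

\end{document}
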